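# Wave functions of log-periodic oscillators with short-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the long-time form of every wave function of the log-periodic oscillator with $\omega\propto1/t$ after an arbitrary real potential with $\int(1+|q|)|V|\,dq<\infty$ is added. Each solution splits into bound states of $V$ and explicit log-periodic modes, which are selected by the zero-energy solutions of $V$. Any nonzero repulsive potential halves the logarithmic period, and a zero-energy resonance can make the uncertainty product grow as $t^{1/4}$. The decay condition cannot be weakened by any power of a logarithm. For any number of particles with repulsive short-range forces, we prove convergence to the impenetrable gas in one dimension and to the ideal gas in three or more. The cloud size is then asymptotically log-periodic.

## I. INTRODUCTION

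The trap $\kappa q^2/2t^2$, which produces log-periodic motion when $\kappa>1/4$, has been approached in three ways: (i) through exact solutions built on the Lewis and Riesenfeld (LR) invariant [1,2]; (ii) through the Efimovian expansion of scale-invariant gases [3,4]; and (iii) through scattering theory [5–7].

In Ref. 2, Bessa and Guedes obtained the wave functions and uncertainty products of three log-periodic oscillators. Their solutions require a quadratic Hamiltonian, and those of Refs. 3 and 4 require scale invariance. Gharashi and Blume [8] considered a contact interaction of finite strength. From two-particle numerics, and by dropping the contact term at late times, they argued that the scale-invariant period is eventually recovered.

The rigorous scattering results concern $\kappa\le1/4$. Ishida and Kawamoto [5] found decay thresholds for the existence of wave operators, and Kawamoto [6] characterized their range for $\kappa<1/4$. Completeness is proved in Ref. 7 for the scale-invariant inverse-square potential. When $\kappa>1/4$ the particle returns to the origin infinitely often. In this regime we know of no completeness theorem for a potential that carries a length scale.

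Here we prove two such theorems, with no smallness assumption. The first treats one particle on the line, with bound states and resonances allowed. The second treats $N$ repelling particles and includes a proof of the prediction of Ref. 8 for the repulsive one-dimensional contact gas. Section II adapts the LR invariant to a nonzero potential. Section III gives the wave functions in three cases, the second of which is a counterexample at the borderline decay. Section IV contains final comments.

## II. THE LEWIS AND RIESENFELD INVARIANT IN THE PRESENCE OF A POTENTIAL

Set $\hbar=m_0=1$ and consider, for $t\ge1$,

$$H(t)=H+\frac{\kappa q^2}{2t^2},\qquad H=\frac{p^2}{2}+V(q),\qquad \Omega=\sqrt{\kappa-\tfrac14}>0. \tag{1}$$

In the notation of Ref. 2, $\kappa=\omega_0^2t_0^2$. All our potentials are infinitesimally form-bounded with respect to $p^2$. Hence $H(t)$ has the fixed form domain $\Sigma=\{f\in H^1:qf\in L^2\}$, and its unitary propagator $U(t,t')$ preserves $\Sigma$ [9].

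Unlabelled norms are $L^2$ norms, and $\langle\cdot\rangle$ is the expectation in a normalized solution $\psi(t)$. Positive constants $c,C$ are independent of time. We write $a\asymp b$ for $cb\le a\le Cb$.

For $V=0$ on the line, the wave functions of Ref. 2 are

$$\psi_n(t)=t^{-i(n+1/2)\Omega}S_th_n,\qquad (S_tf)(q)=t^{-1/4}e^{iq^2/4t}f(q/\sqrt t), \tag{2}$$

where $h_n$ are the normalized Hermite functions of frequency $\Omega$. In several variables $S_t$ acts on each coordinate.

Let $E=\langle H(t)\rangle$, $Y=\langle q^2\rangle$ and $D=\frac12(q\cdot p+p\cdot q)$. Multiplying the LR invariant by $\Omega$ and adding $tV$ gives

$$I=\Big\langle\frac t2\Big(p-\frac q{2t}\Big)^2+\frac{\Omega^2q^2}{2t}+tV\Big\rangle=tE-\frac12\langle D\rangle . \tag{3}$$

The Heisenberg equations, the last for smooth $V$, are

$$\dot Y=2\langle D\rangle,\qquad \dot E=-\kappa Y/t^3,\qquad \dot I=\langle V+\tfrac12q\cdot\nabla V\rangle. \tag{4}$$

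Suppose for now that $H\ge0$, and put $\mathcal E=1+tE$. Since $E$ decreases and $d(t^2E)/dt=2t\langle H\rangle\ge0$,

$$\mathcal E(t)\asymp\mathcal E(T)\qquad(T\le t\le2T). \tag{5}$$

The expectation of $H$ in $e^{\mp i\sqrt\kappa q^2/2t}\psi$ equals $E\mp\sqrt\kappa\langle D\rangle/t$. Thus $|\langle D\rangle|\le tE/\sqrt\kappa$. Because $2\sqrt\kappa>1$, there is a constant $C_0$ with

$$I+C_0\asymp\mathcal E. \tag{6}$$

By a family of *modes* we mean functions $\Psi_a(t)=t^{-i\epsilon_a}S_tf_a$, with $\epsilon_a$ real and $\{f_a\}$ an orthonormal basis. We shall verify two properties.

**(E)** Each mode is the asymptote of an exact solution, that is, $U(1,t)\Psi_a(t)$ converges.

**(C)** The set $\{S_t^{-1}\psi(t):t\ge1\}$ is relatively compact in $L^2$.

The solutions given by (E) are orthonormal. If $\psi$ is orthogonal to all of them, then $S_t^{-1}\psi(t)\to0$ weakly, and (C) forces $\psi=0$. They therefore form a basis.

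By unitarity, (C) need only be checked for a dense set of data. By Cook's argument [10], (E) holds if some $\tilde\Psi$ satisfies $\|\tilde\Psi-\Psi_a\|\to0$ and $\int^\infty\|(i\partial_t-H(t))\tilde\Psi\|\,dt<\infty$.

## III. WAVE FUNCTIONS OF INTERACTING LOG-PERIODIC OSCILLATORS

### A. $\int(1+|q|)\,|V(q)|\,dq<\infty$

Let $q\in\mathbb R$, let $V$ be real, and write $q_*=1+|q|$. We use the following standard facts [11].

The operator $H$ has finitely many eigenvalues $E_j$, all negative. Its normalized eigenfunctions $\chi_j$ and their derivatives decay exponentially. Let $P$ project on their span and put $Q=1-P$. On the range of $Q$, $H$ is diagonalized by scattering solutions that are bounded uniformly in position and momentum. Applying Cauchy–Schwarz to this expansion gives

$$\|f\|_\infty^2\le C\|f\|\,\langle f,Hf\rangle^{1/2}\qquad(Pf=0). \tag{7}$$

Every solution of $\phi''=2V\phi$ has finite limits $\phi'(\pm\infty)$. Such a limit vanishes exactly when $\phi$ is bounded on that side, and then $\phi$ has a nonzero limit there unless $\phi\equiv0$. Two situations arise.

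*No resonance.* No nonzero solution is bounded, so $\phi\mapsto(\phi'(-\infty),\phi'(+\infty))$ is bijective. We take the modes

$$\Psi_n^\pm=\sqrt2\,\mathbf 1_{\pm q>0}\,\psi_n,\qquad n\text{ odd}. \tag{8}$$

*Resonance.* There is a real bounded solution $\phi_0$. Normalize its limits $\gamma_\pm$ by $\gamma_+^2+\gamma_-^2=2$. We take, on $\pm q>0$,

$$\Psi_n=\gamma_\pm\psi_n\quad(n\text{ even}),\qquad \Psi_n=\gamma_\mp\psi_n\quad(n\text{ odd}). \tag{9}$$

In this situation $|\phi_0'(q)|\le C\int_{|y|>|q|}|V|$. A real solution $\phi_1$ with $\phi_0\phi_1'-\phi_0'\phi_1=1$ has $\phi_1'(\pm\infty)=1/\gamma_\pm$.

Both families are orthonormal bases. Indeed, the even and the odd Hermite functions are each complete on a half-line, and $(\gamma_+,\gamma_-)\perp(\gamma_-,-\gamma_+)$.

**Theorem 1.** *Let $\Psi_a$ denote the modes (8) or (9), as appropriate. For every $L^2$ solution of the Schrödinger equation there are unique square-summable coefficients such that*

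$$\lim_{t\to\infty}\Big\|\psi(t)-\sum_jb_je^{-iE_jt}\chi_j-\sum_ac_a\Psi_a(t)\Big\|=0. \tag{10}$$

*The map $\psi(1)\mapsto(b_j,c_a)$ is unitary.*

For $V=0$, Eq. (9) reduces to Eq. (2), so we assume $V\ne0$. The boundary conditions obeyed by the modes are those found by Golovaty and Hryniv [12] for the static limit of $\varepsilon^{-2}V(x/\varepsilon)$. That limit does not exclude an unbounded growth of $I$ over infinitely many collisions. Excluding it is the main part of the proof.

The domain of $H(t)$ is $\mathcal D=D(H)\cap D(q^2)$, and $qf'\in L^2$ for $f\in\mathcal D$. To see this, expand $\|H(t)f\|^2$ on the core of compactly supported $f\in D(H)$, using $\operatorname{Re}\langle Hf,q^2f\rangle=\langle qf,Hqf\rangle-\frac12\|f\|^2$. Data in $\mathcal D$ therefore give solutions that are continuous in $\mathcal D$ and $C^1$ in $L^2$ [9].

#### 1. Existence

The functions $e^{-iE_jt}\chi_j$ solve the equation with error $O(t^{-2})$, so Cook's argument applies to them.

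For even $n$ take $\tilde\Psi=\phi_0\psi_n$. For odd $n$ take $\tilde\Psi=\phi\Phi$, where $\Phi=\psi_n/q$ and $\phi$ is the zero-energy solution whose slopes $\phi'(\pm\infty)$ are the constants multiplying $\psi_n$ in the mode. Dominated convergence in $x=q/\sqrt t$ gives $\|\tilde\Psi-\Psi_a\|\to0$. Direct differentiation gives

$$(i\partial_t-H(t))\tilde\Psi=\begin{cases}\phi_0'\psi_n',&n\text{ even},\\ (q\phi'-\phi)\,\Phi'/q,&n\text{ odd}.\end{cases} \tag{11}$$

For even $n$, $|\psi_n'|\le Ct^{-5/4}|q|e^{-cq^2/t}$. By Minkowski's inequality the norm of the error is at most

$$Ct^{-5/4}\int|V(y)|\min(|y|,\sqrt t)^{3/2}\,dy .$$

For odd $n$, $|\Phi'/q|\le Ct^{-7/4}e^{-cq^2/t}$ and $(q\phi'-\phi)'=2qV\phi$. The norm is then at most

$$Ct^{-3/2}\Big(1+\int|V(y)|\,y_*^2\,e^{-cy^2/t}\,dy\Big).$$

Both bounds have time integral at most $C(1+\int y_*|V|)$. This proves (E).

#### 2. Removal of the bound states

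Let $\tilde H(t)=H+\kappa Qq^2Q/2t^2$. It commutes with $P$ and differs from $H(t)$ by an operator of norm $O(t^{-2})$. Each solution for $H(t)$ is thus asymptotic in norm to a solution for $\tilde H(t)$.

Through step 4, $\psi$ is a normalized solution for $\tilde H(t)$ with data in $\mathcal D$ and $P\psi=0$. It satisfies

$$i\dot\psi=H(t)\psi+G,\qquad G=-\kappa Pq^2\psi/2t^2,\qquad \|G\|+\|DG\|\le Ct^{-2}.$$

The equation for $\dot E$ is unchanged and $\langle H\rangle\ge0$, so Eq. (5) holds. Equation (6) also holds, since $\|Pe^{\mp i\sqrt\kappa q^2/2t}\psi\|\le C/t$ gives $|\langle D\rangle|\le tE/\sqrt\kappa+C/t$.

Compute $d\langle D\rangle/dt=2\operatorname{Re}\langle\dot\psi,D\psi\rangle$, integrating by parts only in the kinetic and trap terms. This yields

$$\dot I=\int Vw(\psi)\,dq+O(t^{-2}),\qquad w(f)=\tfrac12|f|^2-q\operatorname{Re}\bar ff'. \tag{12}$$

Put $R=\sqrt T$ and $\mathcal E=\mathcal E(T)$. For each $\delta>0$, all large $T$, and $T\le t\le2T$,

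$$\|q\psi\|^2\le CT\mathcal E,\qquad \|\psi\|_\infty^2\le C\sqrt{\mathcal E}/R,\qquad \int_{|q|\ge\delta R}|\psi'|^2\le C_\delta\,\mathcal E/T. \tag{13}$$

The first bound follows from $\langle H\rangle\ge0$, and the second from Eq. (7).

For the third, take a partition $\zeta_1^2+\zeta_2^2=1$ on the scale $\delta R$, with $\zeta_2=0$ for $|q|\le\delta R/2$ and $\zeta_2=1$ for $|q|\ge\delta R$. The localization formula gives

$$\sum_i\langle\zeta_i\psi,H\zeta_i\psi\rangle\le\langle H\rangle+C_\delta/T.$$

The first summand is at least $-C_\delta/T$, because $P\zeta_1\psi$ is exponentially small in $R$. For $f=\zeta_2\psi$ we have $|f(q)|^2\le|q|\,\|f'\|^2$. The second summand is therefore at least $\frac14\|f'\|^2$ once $\int_{|q|>\delta R/2}|qV|\le\frac14$.

#### 3. Two stationary estimates

Define

$$W_\ell(f)=\int_{-\ell}^{\ell}Vw(f)\,dq,\qquad \sigma(\ell)=\int q_*|V|\min\Big(\frac{q_*}\ell,\frac\ell{q_*}\Big)^{1/2}dq .$$

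Then $\int_1^\infty\sigma(\ell)\,d\ell/\ell<\infty$ and $\ell\sigma(\ell)$ is increasing. For $\ell\ge1$ we also have

$$\int_{|q|<\ell}q_*^2|V|\le C\ell\sigma(\ell),\qquad \int_{|q|>\ell}|V|\le C\sigma(\ell)/\ell .$$

**Lemma 1.** *There is $\ell_0\ge1$ such that, for $\ell\ge\ell_0$, every solution of $\phi''=2V\phi$ satisfies*

$$|W_\ell(\phi)|\le C\ell^{-1}\sigma(\ell)\,m^2,\qquad m=\max_{|q|\le\ell}|\phi|. \tag{14}$$

*Proof.* We may take $\phi$ real. Without resonance, the map $\phi\mapsto(\phi(-\ell),\phi(\ell))/\ell$ tends to an invertible map as $\ell\to\infty$. Hence $|\phi|+|q\phi'|\le Cq_*m/\ell$, and Eq. (14) follows.

With resonance, write $\phi=a_0\phi_0+a_1\phi_1$. We have $\phi_0(\pm\ell)\to\gamma_\pm$ and $\phi_1(\pm\ell)/\ell\to\pm1/\gamma_\pm$. These two vectors are independent, so $|a_0|+\ell|a_1|\le Cm$. Differentiation shows that

$$4W_\ell(\phi)=\big[\phi'(\phi-q\phi')\big]_{-\ell}^{\ell}.$$

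The coefficient of $a_0^2$ is $O(\sigma/\ell)$, because $\phi_0'(\pm\ell)=O(\sigma/\ell)$. By the Wronskian relation, the coefficient of $a_0a_1$ is

$$\big[1+2\phi_0'(\phi_1-q\phi_1')\big]_{-\ell}^{\ell}=O(\sigma),$$

since the constant cancels between the endpoints. The coefficient of $a_1^2$ is $4W_\ell(\phi_1)=O(\ell\sigma)$. ∎

**Lemma 2.** *Let $R\ge\ell_0$ and $\lambda\in\mathbb R$, and let $f\in D(H)$ be supported in $[-2R,2R]$. Put $F=(H-\lambda)f$ and $M=R^{1/2}\|F\|+\|Pf\|$. Then, with $C$ depending only on $V$,*

$$|W_R(f)|\le CR\,\sigma(R)M^2. \tag{15}$$

*Proof.* Put $\ell=(|\lambda|+R^{-2})^{-1/2}\le R$, and note that $\|F\|_1\le2M$. We first show that

$$|f|\le CM\ell,\qquad |qf'|\le CM(\ell+|q|). \tag{16}$$

Suppose $\lambda\ge-R^{-2}$. For $q\ge0$,

$$f(q)=2\int_q^{2R}\frac{\sin\big(\sqrt{2\lambda}\,(y-q)\big)}{\sqrt{2\lambda}}\,(Vf-F)(y)\,dy .$$

The kernel is bounded by $C\min(y,\ell)$. Gronwall's inequality with the integrable weight $y|V(y)|$ gives $|f|\le CM\ell$. The side $q\le0$ is the same.

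Suppose $\lambda<-R^{-2}$. Equation (7) gives

$$\|Qf\|_\infty^2\le C\ell\,\langle Qf,(H-\lambda)Qf\rangle=C\ell\,\langle Qf,F\rangle\le C\ell M\|Qf\|_\infty .$$

Moreover $|\langle\chi_j,f\rangle|\le M$ and $|E_j-\lambda|\,|\langle\chi_j,f\rangle|\le CM$. Thus $\|Pf\|_\infty\le CM/(1+|\lambda|)\le CM\ell$.

For the derivative, use $|f'(q)|\le2\|f\|_\infty/\ell+\int_J|f''|$, where $J$ is the interval of length $\ell$ that starts at $q$ and points away from the origin. This gives $|f'(q)|\le CM(1+\ell\int_{|y|\ge|q|}|V|)$ and completes Eq. (16).

If $\ell\le\ell_0$, Eq. (16) gives $|W_R(f)|\le CM^2$, which suffices. Assume $\ell>\ell_0$. The region $\ell<|q|<R$ contributes at most $CM^2\int_{|q|<R}q^2|V|$, which is within the required bound.

On $[-\ell,\ell]$ write $f=\phi+r$, where $\phi$ is the zero-energy solution with the Cauchy data of $f$ at the origin. Then $r(0)=r'(0)=0$ and $r''=2Vr-2(\lambda f+F)$. Also

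$$\int_{|y|\le|q|}|\lambda f+F|\le CM(|q|/\ell)^{1/2}\qquad(|q|\le\ell).$$

Gronwall's inequality, applied to the running maximum of $|r'|$, gives $|r|+|qr'|\le CM|q|(|q|/\ell)^{1/2}$. Together with Eq. (16), this shows that $|\phi|\le CM\ell$ and

$$|w(f)-w(\phi)|\le CM^2\ell\,|q|(|q|/\ell)^{1/2}.$$

By Lemma 1, $|W_\ell(f)|\le CM^2\ell\sigma(\ell)\le CM^2R\sigma(R)$. ∎

#### 4. Boundedness of the invariant

We turn Lemma 2 into a time-integrated bound by Fourier transformation in $t$, the usual route to smoothing estimates [13]. Fix a real nonzero $\theta\in C_c^\infty(1,2)$, and $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $T$ be large.

*The region $|q|\le R$.* Put $f=\theta(t/T)\zeta(q/R)\psi$ and $F=(H-i\partial_t)f$. The function $F$ consists of derivatives of the cutoffs, the trap term on $|q|\le2R$, and $G$. By Eq. (13), $\|F(t)\|\le C\sqrt{\mathcal E}/T$. Also $\|Pf(t)\|\le C/T$.

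The time Fourier transforms satisfy $(H-\lambda)\hat f=\hat F$, and the corresponding quantities $M$ obey $\int M^2d\lambda\le C\mathcal E/R$. Lemma 2 and Plancherel's theorem give

$$\Big|\int\theta(t/T)^2\,W_R(\psi)\,dt\Big|\le C\sigma(R)\,\mathcal E. \tag{17}$$

*The region $|q|\ge R$.* Fix $|y|\ge R$ and now put

$$f=\theta(t/T)\,\zeta\big(4(q-y)/R\big)\,e^{-i\kappa y^2/2t}\psi .$$

The phase replaces the trap by $\kappa(q^2-y^2)/2t^2$, and $|q^2-y^2|\le CR|q|$ on the support. Hence again $\|F(t)\|\le C\sqrt{\mathcal E}/T$, uniformly in $y$.

For every real $\lambda$, the operator $\partial_q^2+2\lambda$ has a fundamental solution whose derivative is bounded by $1$. Therefore

$$\|\hat f'\|_\infty\le2R^{1/2}\|\hat F\|+2R\,\|\hat f'\|_\infty\int_{|q|\ge R/2}|V|.$$

The last term can be absorbed for large $R$. By Plancherel's theorem, $\int\theta^2|\psi'(y,t)|^2dt\le C\mathcal E/R$.

Equation (13) also gives $|\psi(y,t)|^2\le2\|\psi\|_{L^2(|q|\ge|y|)}\|\psi'\|_{L^2(|q|\ge R)}\le C\mathcal E/|y|$. By Cauchy–Schwarz,

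$$\int\theta(t/T)^2\,|w(\psi)(y)|\,dt\le C\mathcal E\,|y|\,(R/|y|)^{1/2}. \tag{18}$$

Integrated against $|V(y)|$, this again contributes at most $C\sigma(R)\mathcal E$.

Finally let $K(T)=\int\theta(t/T)^2\,(I(t)+C_0)\,dt/t$. By Eqs. (5) and (6), $K(T)\asymp\mathcal E(T)$. Equations (12), (17) and (18) give

$$|TK'(T)|=\Big|\int\theta(t/T)^2\dot I\,dt\Big|\le C\big(\sigma(\sqrt T)+T^{-1}\big)K(T). \tag{19}$$

The coefficient is integrable against $dT/T$. Hence $\mathcal E$ is bounded.

#### 5. Completeness

Put $u=S_t^{-1}\psi(t)$. By Eq. (13), the norms $\|xu\|$, $\|u\|_\infty$ and $\|u'\|_{L^2(|x|\ge\delta)}$ are bounded as $t\to\infty$, for every $\delta>0$. Rellich's theorem gives (C). By density, (C) holds for all solutions for $\tilde H(t)$ in the range of $Q$.

Now let a solution for $H(t)$ be orthogonal to all the solutions constructed in step 1. Its asymptotic partner $\tilde\psi$ has $P\tilde\psi(t)\to0$, and hence $P\tilde\psi=0$. Thus $\tilde\psi$ satisfies (C), and it vanishes by the argument of Sec. II.

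The solutions of step 1 are orthonormal, since $\langle\chi_j,\Psi_a(t)\rangle\to0$. They therefore form a basis, and expanding in it proves Theorem 1. ∎

#### 6. Period and fluctuations

For $V=0$, the probability density of $q/\sqrt t$ has period $2\pi/\Omega$ in $\ln t$. Equation (8) contains only odd $n$, so without resonance the unbound part has asymptotic period $\pi/\Omega$.

Every nonzero $V\ge0$ is of this type, because a bounded real solution would satisfy $\int(\phi'^2+2V\phi^2)=0$. An arbitrarily weak repulsion therefore halves the period. For such $V$ and data in $\mathcal D$, the bound on $\mathcal E$ also shows that $\Delta q\,\Delta p$ stays bounded.

A resonance changes this. Suppose $V\ne0$ is resonant and has no bound states, $\psi(1)\in\mathcal D$, and $c_n\neq0$ for some even $n$. Then

$$0<\limsup_{t\to\infty}\,t^{-1/4}\Delta q\,\Delta p<\infty, \tag{20}$$

whereas the product is constant in the states (2).

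To prove this, note that $H\ge0$, so $\phi_0$ has no zeros. Write $\psi=\phi_0\eta$. Then $\frac12\|\phi_0\eta'\|^2=\langle H\rangle\le C/t$, which gives $\langle p\rangle=O(t^{-1/2})$ and $|\eta(q)-\eta(0)|\le C(|q|/t)^{1/2}$. Since $\int|q|\phi_0'^2<\infty$,

$$\Delta p=\|\phi_0'\|\,|\eta(0,t)|+O(t^{-1/2}).$$

Equation (13) gives $\Delta q\asymp\sqrt t$ and $|\eta(0,t)|\le Ct^{-1/4}$.

Now average $t^{i(n+1/2)\Omega}S_t^{-1}\eta$ over intervals of length $2\pi/\Omega$ in $\ln t$. These averages are bounded in $H^1$, and by Theorem 1 they tend to $c_nh_n$ in $L^2$. They therefore converge at the origin, where $h_n(0)\ne0$. Hence $t^{1/4}\eta(0,t)$ does not tend to zero, and Eq. (20) follows.

### B. $V(q)=1/(2q^2\ln q)$ for large $q$

Choose a smooth $\phi>0$ with $\phi=1$ for $q\le0$ and $\phi=q\ln q$ for $q\ge e$. Set $V=\phi''/2\phi$. This potential has the stated tail and no bound states. For every $\delta>0$,

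$$\int\frac{q_*|V|}{\ln^\delta(2+|q|)}\,dq<\infty .$$

Put $L=\frac12\ln t$, $\Phi=\psi_1/q$ and $\tilde\Psi=\phi\Phi/L$. Here $\Phi'/q=(i/2-\Omega)\Phi/t$, so the computation behind Eq. (11) gives

$$(i\partial_t-H(t))\tilde\Psi=\frac{i/2-\Omega}{tL}\,(q\phi'-\phi)\Phi-\frac{i}{2tL}\tilde\Psi . \tag{21}$$

For $q\ge e$ we have $q\phi'-\phi=q$ and $\phi/L=q\,[1+\ln(q/\sqrt t)/L]$. Thus both $(q\phi'-\phi)\Phi$ and $\tilde\Psi$ equal $\mathbf 1_{q>0}\psi_1+O(1/L)$ in $L^2$. The right side of Eq. (21) is therefore

$$-\frac{2\Omega}{t\ln t}\,\tilde\Psi+O\Big(\frac1{t\ln^2t}\Big).$$

Cook's argument, applied to $e^{-2i\Omega\ln\ln t}\tilde\Psi$, gives an exact solution with

$$\big\|\psi(t)-e^{-2i\Omega\ln\ln t}\,\mathbf 1_{q>0}\psi_1(t)\big\|\to0. \tag{22}$$

An expansion (10) in either family of modes would make $S_t^{-1}\psi(t)$ converge along $t=e^{4\pi j/\Omega}$, $j\in\mathbb N$. The solution (22) does not converge there. The weight in Theorem 1 thus cannot be lowered by any power of a logarithm.

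### C. $V(q)=\sum_{i<j}v(q_i-q_j)$

Let $N\ge2$ and $q_i\in\mathbb R^d$, with $d=1$ or $d\ge3$. Assume that $v\ge0$ is radial and nonincreasing, with $\int_0^\infty r\,v(r)\,dr<\infty$.

For $d=1$ we also require $v$ to be integrable. We then allow an additional term $g\delta(q_i-q_j)$ with $g\ge0$, and assume that the total interaction is nonzero.

The regular part can be written as $v(z)=\int\mathbf 1_{|z|<\ell}\,d\mu(\ell)$, with $\mu\ge0$ and $\int\ell^2d\mu<\infty$. For $d=1$, also $\int\ell\,d\mu<\infty$. For $d\ge3$, we have $r^2v(r)\to0$ at the origin and $v\in L^{d/2}$, so $V$ is infinitesimally form-bounded.

For $d\ge3$ the modes are the products of $Nd$ functions (2). For $d=1$ they are the impenetrable-particle functions [14]

$$\Psi_a=\mathbf 1_\Gamma\det\big[\psi_{n_i}(q_j,t)\big],\qquad n_1<\dots<n_N, \tag{23}$$

where $\Gamma$ is one of the $N!$ ordering sectors. In both cases they form an orthonormal basis.

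**Theorem 2.** *Every $L^2$ solution satisfies $\|\psi(t)-\sum_ac_a\Psi_a(t)\|\to0$, and the map $\psi(1)\mapsto(c_a)$ is unitary. If $\psi(1)\in\Sigma$, then $E(t)=O(1/t)$, the quantity $I$ has a limit $I_\infty$, and there are constants $A,\varphi$ with*

$$\langle q^2\rangle=t\,\Big[\frac{I_\infty}{\Omega^2}+A\cos(2\Omega\ln t+\varphi)+o(1)\Big]. \tag{24}$$

#### 1. A bound on close encounters

First suppose that $v$ is smooth with bounded derivatives. We use a Morawetz multiplier built from convex pair functions, as Lavine did for the static repulsive problem [15]. Put

$$\beta(z)=(\ell^2+|z|^2)^{1/2},\qquad B=\sum_{i<j}\beta(q_i-q_j),\qquad \mathcal A=\tfrac12(\nabla B\cdot p+p\cdot\nabla B).$$

Then $|\langle\mathcal A\rangle|\le C\sqrt E$ uniformly in $\ell$, and

$$\frac{d\langle\mathcal A\rangle}{dt}=4\sum_{i<j}\mathcal Q_{ij}-\langle\nabla B\cdot\nabla V\rangle-\frac\kappa{t^2}\langle q\cdot\nabla B\rangle .$$

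Here $\mathcal Q_{ij}$ is the form

$$\mathcal Q(u)=\int\Big(\nabla\bar u\cdot\operatorname{Hess}\beta\,\nabla u-\tfrac14\Delta^2\beta\,|u|^2\Big)dz$$

in the variable $z=q_i-q_j$, integrated over the center of the pair and the other coordinates. The trap term is $O(\sqrt E/t)$.

The force term is a sum of the expressions

$$-\nabla v(q_i-q_j)\cdot\big[\nabla\beta(q_i-q_k)-\nabla\beta(q_j-q_k)\big].$$

Each is nonnegative, by convexity of $\beta$ and monotonicity of $v$. Keeping only $k=i,j$, we obtain

$$\int_T^{2T}\sum_{i<j}\Big(4\mathcal Q_{ij}-2\big\langle(\nabla\beta\cdot\nabla v)(q_i-q_j)\big\rangle\Big)dt\le C\sqrt{E(T)}. \tag{25}$$

For $d\ge3$,

$$-\Delta^2\beta=(d-1)(d-3)\beta^{-3}+6(d-3)\ell^2\beta^{-5}+15\ell^4\beta^{-7}\ge c\ell^{-3}\mathbf 1_{|z|<\ell}.$$

Hence

$$\int_T^{2T}\langle\mathbf 1_{|q_i-q_j|<\ell}\rangle\,dt\le C\ell^3\sqrt{E(T)}. \tag{26}$$

For $d=1$ the form $\mathcal Q$ is not positive, and the repulsion is needed. Put $u_1=u-u(0)$. Integration by parts gives

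$$\mathcal Q(u_1)=\int\Big(\beta''\,|u_1'-u_1/z|^2+\tfrac{15}4\ell^4\beta^{-7}|u_1|^2\Big)dz\ge\frac c\ell\int_{-\ell}^\ell|u'|^2.$$

The last step is Hardy's inequality in a three-dimensional ball, applied to $u_1/z$ on each half-line. Since $\int\beta''''=0$ and $|\beta''''|\le12\ell^2\beta^{-5}$, Cauchy–Schwarz gives

$$\mathcal Q(u)\ge\tfrac12\mathcal Q(u_1)-C\ell^{-2}|u(0)|^2.$$

Choose $r_0$ so that $\int_{-r_0}^{r_0}(-zv')\,dz\ge c_0>0$. Average the inequality $|u(0)|^2\le2|u(z)|^2+2r_0\int_{-r_0}^{r_0}|u'|^2$ against $-zv'$ on that interval. For $\ell\ge r_0$ this gives

$$|u(0)|^2\le C\ell\int(-\beta'v')|u|^2+C\int_{-\ell}^\ell|u'|^2.$$

For $\ell$ above a threshold depending only on $r_0$ and $c_0$, the negative term in the bound on $\mathcal Q(u)$ is absorbed. Then

$$4\mathcal Q(u)-2\int\beta'v'|u|^2\ge\frac c\ell\Big(|u(0)|^2+\int_{-\ell}^\ell|u'|^2\Big)\ge\frac c{\ell^2}\max_{|z|\le\ell}|u(z)|^2.$$

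Let $n_{ij}(z,t)$ be the probability density of $q_i-q_j$. Equation (25) now yields

$$\int_T^{2T}n_{ij}(z,t)\,dt\le C(1+|z|)^2\sqrt{E(T)}. \tag{27}$$

In every dimension, Eq. (4) and $q\cdot\nabla V\le0$ give

$$I(t_2)\le I(t_1)+\int_{t_1}^{t_2}\langle V\rangle\,dt . \tag{28}$$

To remove the smoothness assumption, convolve the pair interaction with radial nonincreasing mollifiers. Monotonicity is preserved, $r_0$ and $c_0$ can be chosen uniformly, and the potentials converge in norm as forms on $H^1$.

Start the approximate and the exact solutions from the same data in $\Sigma$. On bounded time intervals the approximate solutions are bounded in $\Sigma$. They converge in $L^2$, as one sees by differentiating their overlap with the exact solution. Infinitesimally bounded forms converge along such sequences, and $I$ is weakly lower semicontinuous. Equations (26)–(28) therefore hold in general.

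#### 2. Existence and completeness

Combine Eq. (26) or (27) with the trivial bound $T$ and integrate against $\mu$. Including the contact term when it is present, we find

$$\int_T^{2T}\langle V\rangle\,dt\le C\tau(T)\sqrt{\mathcal E(T)},\qquad \tau(T)=T^{-1/2}+\int\min(\ell^3T^{-1/2},T)\,d\mu(\ell).$$

Since $\int\ell^2d\mu<\infty$, the sums $\sum_{j\ge0}\tau(2^jT)$ are bounded uniformly in $T\ge1$. Equations (6) and (28) give

$$I(2T)+C_0\le(1+C\tau(T))\,(I(T)+C_0).$$

Iterating, we obtain, with $C$ independent of the solution,

$$\sup_{t\ge T}\mathcal E(t)+\int_T^\infty\Big(\langle V\rangle+\sum_{i<j}n_{ij}(0,t)\Big)dt\le C\mathcal E(T). \tag{29}$$

The terms $n_{ij}$ are included only for $d=1$. In particular $S_t^{-1}\psi(t)$ is bounded in $\Sigma$, which gives (C).

For a fixed mode $\Psi$, the probability that $|q_i-q_j|<\ell$ is at most $C\min(\ell^3t^{-3/2},1)$. For $d=1$ this uses the linear vanishing of the determinant on $\partial\Gamma$. Hence $\langle V\rangle_\Psi$ is integrable in time, and $1+t\langle H(t)\rangle_\Psi$ is bounded.

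For $d\ge3$, $(i\partial_t-H(t))\Psi=-V\Psi$. For $d=1$ there is also a surface term on $\partial\Gamma$, proportional to the normal derivative of $\Psi$. Its $L^2(\partial\Gamma)$ norm is $O(t^{-3/4})$ by scaling. Therefore

$$\Big|\frac d{dt}\langle\Psi,\psi\rangle\Big|\le\langle V\rangle_\Psi^{1/2}\langle V\rangle_\psi^{1/2}+Ct^{-3/4}\sum_{i<j}n_{ij}(0,t)^{1/2}.$$

Apply this to $\psi(t)=U(t,T)\Psi(T)$. By Eq. (29) and Cauchy–Schwarz,

$$\sup_{t\ge T}\big|\langle\Psi(t),\psi(t)\rangle-1\big|\to0\qquad(T\to\infty).$$

This is the Cauchy criterion for $U(1,t)\Psi(t)$. Thus (E) holds, and the first assertion of Theorem 2 follows from Sec. II.

#### 3. The cloud size

By Eqs. (28) and (29), $I(t)-\int_1^t\langle V\rangle$ is nonincreasing and bounded below. Hence $I$ has finite total variation.

Put $s=\ln t$ and $\xi=(Y/t,\,tE)^{\mathsf T}$. Equation (3) and the first two identities in Eq. (4) give

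$$\frac{d\xi}{ds}=\Lambda\Big[\xi-\frac I{\Omega^2}\binom1\kappa\Big],\qquad \Lambda=\begin{pmatrix}-1&4\\-\kappa&1\end{pmatrix}.$$

The eigenvalues of $\Lambda$ are $\pm2i\Omega$, so $e^{-s\Lambda}$ is bounded. The vector $e^{-s\Lambda}[\xi-I\Omega^{-2}(1,\kappa)^{\mathsf T}]$ has differential $-\Omega^{-2}e^{-s\Lambda}(1,\kappa)^{\mathsf T}dI$, and so it converges. This proves Eq. (24) and completes the proof of Theorem 2. ∎

## IV. CONCLUDING REMARKS

The wave functions of Ref. 2 govern all unbound motion at late times after a short-range potential is added, once they are matched at the origin as in Eqs. (8) and (9). In case A the potential enters these modes only through the presence of a resonance and the numbers $\gamma_\pm$. Case B shows that this description fails just beyond the stated decay. In case C, bosons on the line with any repulsive contact coupling converge in norm to a Tonks–Girardeau solution, and Eq. (24) gives the period predicted in Ref. 8 for every $N$.

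The results extend to other mass laws. Take $m=t^\alpha$, $\omega=\sqrt{\kappa_0}/t$ and the perturbation $V/m$.

- For $\alpha<1$, the new time $t^{1-\alpha}/(1-\alpha)$ gives Eq. (1) with $\kappa=\kappa_0/(1-\alpha)^2$. Both theorems apply whenever this exceeds $1/4$.
- For $\alpha=1$, the problem is autonomous in $\ln t$.
- For $\alpha>1$, a bounded $V$ gives a perturbation integrable in time, and the unperturbed wave functions remain asymptotically exact.

The three oscillators of Ref. 2 have $\alpha=1,0,2$, so the case of constant mass is the one that requires the analysis above.

We have not treated two dimensions or attractive forces in the many-particle problem, and we have given no rate of convergence.
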